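\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\SLZ}{\mathrm{SL}_2(\BZ)}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\legendre}[2]{\genfrac(){}{}{#1}{#2}}

\begin{document}

\title[A short Proof of Steiner's Supnorm Bound]{A short Proof of Steiner's Supnorm Bound for Modular Forms of half-integral Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Steiner's bound $k^{\frac37+\epsilon}$ for Hecke eigenforms of half-integral weight $k$ in the Kohnen plus space of level $4$, replacing the amplified Bergman kernel by two pointwise inequalities for a non-negative function on the modular surface.
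\end{abstract}
\maketitle

\section{Introduction}

Iwaniec--Sarnak \cite{IS95} showed that Hecke operators can be used to improve on the local bound for the supnorm of a Maass form. Their amplification method has since been developed by Harcos--Templier \cite{HT13} for large level, by Templier \cite{Tem15} for level and eigenvalue together, and by K{\i}ral \cite{Kir14} for half-integral weight and large level. For large integral weight on $\SLZ$, Xia \cite{Xia07} found the true order of magnitude from the Fourier expansion alone. For large half-integral weight much less is known about the Fourier coefficients, and Steiner \cite{Ste17} combined the two methods.

The purpose of this paper is to give a simpler proof of Steiner's two upper bounds. The first is conditional.

\begin{thm}[Steiner]\label{thm:lind}
Suppose that the Lindel\"of hypothesis holds for the twists of holomorphic Hecke eigenforms on $\SLZ$ by real primitive characters. Then for $k\in\frac12+\BZ$, $k\ge\frac52$, every Hecke eigenform $f\in S_k^+(\Gamma_0(4))$ with $\langle f,f\rangle=1$ satisfies
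$$
\sup_{z\in\BH}y^{\frac k2}|f(z)|\ll_\epsilon k^{\frac14+\epsilon}.
$$
\end{thm}

The second is the main result and needs no hypothesis.

\begin{thm}[Steiner]\label{thm:main}
For $k\in\frac12+\BZ$, $k\ge\frac52$, every Hecke eigenform $f\in S_k^+(\Gamma_0(4))$ with $\langle f,f\rangle=1$ satisfies
$$
\sup_{z\in\BH}y^{\frac k2}|f(z)|\ll_\epsilon k^{\frac37+\epsilon}.
$$
\end{thm}

Let us compare the two proofs. Steiner applies metaplectic double cosets to the Bergman kernel of weight $k$, at each of the three cusps of $\Gamma_0(4)$, with two amplifiers built from the signs of the Hecke eigenvalues. The resulting infinite sums have to be truncated, and are then estimated by three counting lemmata adapted from \cite{IS95} and \cite{Tem15}. We take absolute values at the very beginning instead. We replace $f$ by one non-negative $\SLZ$-invariant function $\Phi$ of bounded $L^2$-norm, and away from the cusp we use only two facts about it:
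\begin{itemize}
\item $\Phi(z)$ is at most twice the mean of $\Phi$ on the disc of radius $k^{-\frac12}$ about $z$;
\item $\Phi\le 2\,(T(p^2)+T(p^4))\Phi$ for every odd prime $p$, where the $T(l)$ are the ordinary Hecke operators of weight $0$ and level $1$.
\end{itemize}
A large value of $\Phi$ therefore forces mass into many small discs, and it remains to count how often these overlap. This is done in one lemma, which we prove in full. The argument needs no Bergman kernel, spectral expansion, metaplectic Hecke algebra or truncation. There is only one cusp, and the amplifier does not depend on $f$.

Several ideas are borrowed. The function $\Phi$ is the length of the vector-valued form that Eichler--Zagier \cite[\S5]{EZ85} attach to $f$. The use of a Hecke relation to compensate for small eigenvalues is as in \cite{IS95}. Spreading mass along Hecke correspondences goes back to Rudnick--Sarnak \cite{RS94} and Bourgain--Lindenstrauss \cite{BL03}, and our Lemma \ref{lem:overlap} is a pointwise relative of the covering argument of Silberman--Venkatesh \cite[\S3]{SV16}. The factorisation used to count matrices of square determinant comes from \cite{HT13} and \cite{Tem15}. Near the cusp we condense the argument of Xia and Steiner. The dividing height $k^{\frac14}$ and the amplifier length $k^{\frac17}$ are also Steiner's.

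No result of \cite{Ste17} is used, and its lower bounds are not reproved here. We do rely on the same facts about $L$-functions, including the Weyl bound, but only near the cusp. Some subconvexity is unavoidable: by \cite[Theorem 3]{Ste17}, Theorem \ref{thm:main} itself implies the bound $k^{\frac5{14}+\epsilon}$ for the central values of a fixed quadratic twist.

\section{Notation and Preliminaries}

We write $z=x+iy$ and $e(z)=\exp(2\pi iz)$, and complex powers are taken with the principal branch. Implied constants depend at most on $\epsilon$, a small positive number whose value may change from line to line. The hyperbolic distance on the upper half-plane $\BH$ is $\rho$, the hyperbolic measure is $d\nu=y^{-2}dx\,dy$, and $\BF$ is the standard fundamental domain of $\SLZ$. A function is called \emph{invariant} if it is invariant under $\SLZ$.

Let $M(l)$ be the set of integral $2\times2$ matrices of determinant $l$. The Hecke operators act on invariant functions by
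$$
T(l)\varphi(z)=l^{-\frac12}\sum_{\gamma\in\SLZ\backslash M(l)}\varphi(\gamma z)
=l^{-\frac12}\sum_{ad=l}\ \sum_{b\bmod d}\varphi\left(\frac{az+b}{d}\right),
$$
and they satisfy the classical relation
\begin{equation}\label{eq:hecke}
T(l)T(l')=\sum_{d\mid(l,l')}T(ll'/d^2).
\end{equation}

The plus space $S_k^+(\Gamma_0(4))$ consists of the cusp forms $f(z)=\sum_{n\ge1}\widehat f(n)e(nz)$ of weight $k$ on $\Gamma_0(4)$, for the theta multiplier, whose coefficients vanish unless $(-1)^{k-\frac12}n\equiv0,1\pmod 4$. From now on $f$ is a Hecke eigenform in this space with
$$
\langle f,f\rangle=\frac16\int_{\Gamma_0(4)\backslash\BH}y^k|f(z)|^2\,d\nu=1.
$$
By \cite[Theorem 1.7]{Shi73}, the eigenform property at an odd prime $p$ says that for some number $\lambda_p$ and all $n\ge1$
\begin{equation}\label{eq:eigen}
\lambda_p\widehat f(n)=p^{1-k}\widehat f(p^2n)+p^{-\frac12}\legendre{(-1)^{k-\frac12}n}{p}\widehat f(n)+p^{k-1}\widehat f(n/p^2),
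\end{equation}
where $\widehat f$ vanishes at non-integers.

We separate the even and odd coefficients by putting
$$
h_j(z)=\sum_{n\equiv j\bmod 2}\widehat f(n)\,e\left(\frac{nz}4\right),\qquad H=(h_0,h_1).
$$
For any $G:\BH\to\BC^2$ we write $[G](z)=(y/4)^{\frac k2}\|G(z)\|$, with the Euclidean norm. The function we shall work with is
$$
\Phi=[H].
$$

\begin{lem}\label{lem:Phi}
The function $\Phi$ is invariant, and
$$
y^{\frac k2}|f(z)|\le\sqrt2\,\Phi(4z),\qquad\int_{\BF}\Phi^2\,d\nu\ll1.
$$
\end{lem}

\begin{proof}
By the plus space condition, $z\mapsto z+1$ fixes $h_0$ and multiplies $h_1$ by $\pm i$. Moreover $h_0(z)=\sum_n\widehat f(4n)e(nz)$, so Kohnen's description of the plus space \cite[Proposition 2]{Koh80} reads
$$
(-2iz)^{-k}h_0\left(-\frac1{4z}\right)=\sigma\,2^{k-\frac12}f(z)
$$
with a sign $\sigma$ depending only on $k$. Let $J$ be the involution $Jh(z)=(-iz)^{-k}h(-1/z)$. Replacing $z$ by $z/4$ gives $Jh_0=\sigma(h_0+h_1)/\sqrt2$, and applying $J$ to this gives $Jh_1=\sigma(h_0-h_1)/\sqrt2$. Thus $J$ acts on $H$ by an orthogonal matrix, so $\Phi(-1/z)=\Phi(z)$, and $\Phi$ is invariant.

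We have $f(\frac z4)=h_0(z)+h_1(z)$ and $f(\frac{z+2}4)=h_0(z)-h_1(z)$. The first identity gives the pointwise bound. The two together show that $\Phi(z)^2$ is the mean of the values of $y^k|f|^2$ at $\frac z4$ and $\frac{z+2}4$. These two isometries map $\BF$ into $\{|x|\le1,\ y\ge\frac15\}$. That region is covered by finitely many $\SLZ$-translates of $\BF$, and the integral of $y^k|f|^2$ over each is at most $6$.
\end{proof}

The next two propositions are needed only in Section \ref{sec:fourier}. Let $F\in S_{2k-1}(\SLZ)$ be the Shimura lift of $f$, normalised by $\widehat F(1)=1$. The letter $D$ denotes a fundamental discriminant, possibly $1$, with $(-1)^{k-\frac12}D>0$, and $\chi_D=\legendre D\cdot$. All $L$-functions have their centre at $\frac12$.

\begin{prop}\label{prop:coeff}
For all $D$ and all $m\ge1$ we have
$$
|\widehat f(|D|m^2)|^2\ll(km)^\epsilon\,\frac{(4\pi)^k}{\Gamma(k)}\,(|D|m^2)^{k-1}L(F,\chi_D,\tfrac12).
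$$
\end{prop}

\begin{proof}
We quote from Kohnen--Zagier \cite{KZ81} the identities
\begin{align*}
|\widehat f(|D|)|^2&=\frac{\Gamma(k-\frac12)}{\pi^{k-\frac12}}\,|D|^{k-1}\,\frac{L(F,\chi_D,\frac12)}{\langle F,F\rangle},\\
\widehat f(|D|m^2)&=\widehat f(|D|)\sum_{d\mid m}\mu(d)\chi_D(d)d^{k-\frac32}\widehat F(m/d).
\end{align*}
The last sum is $\ll m^{k-1+\epsilon}$ by Deligne's bound $\widehat F(n)\ll n^{k-1+\epsilon}$ \cite{Del74}. Further, $\langle F,F\rangle=2^{3-4k}\pi^{-2k}\Gamma(2k-1)L(\sym^2F,1)$ by \cite{Ran39}, and $L(\sym^2F,1)\gg k^{-\epsilon}$ by \cite{HL94}. The duplication formula $\Gamma(2k-1)=2^{2k-2}\pi^{-\frac12}\Gamma(k-\frac12)\Gamma(k)$ now gives the claim.
\end{proof}

\begin{prop}\label{prop:weyl}
For all $D$ we have $L(F,\chi_D,\frac12)\ll(k|D|)^{\frac13+\epsilon}$.
\end{prop}

\begin{proof}
This is the Weyl bound, obtained by keeping one term of a cubic moment of non-negative central values. For odd $D$ see Young \cite[Theorem 1.1]{You17}. For general conductors see Petrow--Young \cite[Theorem 1.5 and \S1.2]{PY20}, whose cube-free hypothesis is removed in \cite{PY23}.
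\end{proof}

\section{Proof of Theorems}

By Lemma \ref{lem:Phi} it suffices to bound $\Phi(z)$ for $y\ge\frac{\sqrt3}2$. In the first part the Fourier expansion gives Theorem \ref{thm:lind}, and also Theorem \ref{thm:main} in the range $y\ge k^{\frac14}$. The second part treats the range $y\le k^{\frac14}$ and makes no use of $L$-functions.

\subsection{Bounding the Fourier expansion}\label{sec:fourier}

One estimate covers all heights.

\begin{prop}\label{prop:fourier}
Let $\alpha\in\{0,\frac13\}$ and suppose that $L(F,\chi_D,\frac12)\ll(k|D|)^{\alpha+\epsilon}$ for all $D$ and all $\epsilon>0$. Then, with $\theta=\frac\alpha2+\epsilon<\frac12$,
$$
\Phi(z)\ll k^{\frac14+\theta}\left(1+k^\theta y^{-\frac12-\theta}\right).
$$
\end{prop}

\begin{proof}
Every $n$ with $\widehat f(n)\ne0$ has the form $|D|m^2$. Hence Proposition \ref{prop:coeff} gives
$$
\Phi(z)\le\left(\frac y4\right)^{\frac k2}\sum_{n\ge1}|\widehat f(n)|e^{-\frac{\pi ny}2}\ll k^\theta\sum_{n\ge1}g(n),
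\qquad g(t)=t^{\theta-\frac12}\left(\frac{(\pi ty)^ke^{-\pi ty}}{\Gamma(k)}\right)^{\frac12}.
$$
The function $g$ first increases and then decreases, so the last sum is at most $\max_{t\ge1}g(t)+\int_0^\infty g(t)\,dt$. By Stirling's formula,
\begin{align*}
\max_{t\ge1}g(t)&\le\left(\frac{k^ke^{-k}}{\Gamma(k)}\right)^{\frac12}\ll k^{\frac14},\\
\int_0^\infty g(t)\,dt&=\left(\frac2{\pi y}\right)^{\frac12+\theta}\frac{2^{\frac k2}\,\Gamma(\frac{k+1}2+\theta)}{\Gamma(k)^{\frac12}}\ll k^{\frac14+\theta}y^{-\frac12-\theta}.\qedhere
\end{align*}
\end{proof}

Under the Lindel\"of hypothesis we may take $\alpha=0$, which proves Theorem \ref{thm:lind}. By Proposition \ref{prop:weyl} we may always take $\alpha=\frac13$, which gives
\begin{equation}\label{eq:high}
\Phi(z)\ll k^{\frac5{12}+\epsilon}\le k^{\frac37+\epsilon}\qquad\text{for }y\ge k^{\frac14}.
\end{equation}

\subsection{Amplification}

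We first turn \eqref{eq:eigen} into an inequality in which neither the weight nor the eigenvalue appears.

\begin{lem}\label{lem:sub}
For every odd prime $p$ we have $\Phi\le2\,(T(p^2)+T(p^4))\Phi$.
\end{lem}

\begin{proof}
Define three operators on the functions $G$ on $\BH$ of period $4$ by
\begin{gather*}
UG(z)=p^{-1-k}\sum_{b\bmod p^2}G\left(\frac{z+4b}{p^2}\right),\qquad VG(z)=p^{k-1}G(p^2z),\\
RG(z)=p^{-1}\sum_{b\bmod p}\omega\legendre bp G\left(z+\frac{4b}p\right).
\end{gather*}
Since the quadratic Gauss sum has modulus $\sqrt p$, we can choose $\omega$ with $|\omega|=1$ so that $R$ multiplies $e(nz/4)$ by $p^{-\frac12}\legendre{(-1)^{k-1/2}n}p$ for every $n$. As $n$ and $p^2n$ have the same parity, \eqref{eq:eigen} becomes
$$
(U+R+V)H=\lambda_pH.
$$
Let $U_0,R_0,V_0$ be defined in the same way, with $k$ replaced by $0$ and each factor $\omega\legendre bp$ replaced by $1$. These operators preserve inequalities, and their sum acts on invariant functions as $T(p^2)$. By the triangle inequality, $[SG]\le S_0[G]$ for each $S\in\{U,R,V\}$. Therefore
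$$
|\lambda_p|\,\Phi\le T(p^2)\Phi.
$$
Next, both $UV$ and $U_0V_0$ are the identity. So $(U+R+V)^2-1$ is the sum of the eight products $SS'$ other than $UV$, and likewise with the subscript $0$. Using $[SS'H]\le S_0S_0'\Phi$ for each of these products, and then \eqref{eq:hecke}, we get
$$
|\lambda_p^2-1|\,\Phi\le(T(p^2)^2-1)\Phi=(T(p^2)+T(p^4))\Phi.
$$
Add the two inequalities and note that $|\lambda|+|\lambda^2-1|\ge1$ for every $\lambda\in\BC$.
\end{proof}

The next lemma bounds any positive combination of values of $\Phi$ by the number of close pairs among the points. Put
$$
r=k^{-\frac12},\qquad K_s(z,w)=\tfrac12\,\#\{\gamma\in\SLZ:\rho(\gamma z,w)\le s\}.
$$
The function $K_s$ is symmetric, and invariant in each variable.

\begin{lem}\label{lem:overlap}
For finitely many points $z_j\in\BH$ and weights $t_j\ge0$ we have
$$
\Big(\sum_jt_j\Phi(z_j)\Big)^2\ll k\sum_{i,j}t_it_jK_{2r}(z_i,z_j).
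$$
\end{lem}

\begin{proof}
Let $B(z)$ be the hyperbolic disc of radius $r$ about $z$, and let $v\asymp k^{-1}$ be its area. In the coordinate $\zeta=\frac{w-z}{w-\bar z}$ this disc is $|\zeta|\le\tanh\frac r2$, the measure $\nu$ is invariant under rotations, and
$$
\Phi(w)=(1-|\zeta|^2)^{\frac k2}\|G(\zeta)\|,\qquad\text{where }G(\zeta)=(16y)^{-\frac k2}(w-\bar z)^kH(w).
$$
As $G$ is holomorphic, $G(0)$ is its mean over the disc. On the disc we also have $(1-|\zeta|^2)^{\frac k2}\ge1-\frac k2r^2=\frac12$. Hence, by unfolding,
$$
\Phi(z)\le\frac2v\int_{B(z)}\Phi\,d\nu=\frac2v\int_{\BF}\Phi(w)K_r(z,w)\,d\nu(w).
$$
Sum this over the points $z_j$ with the weights $t_j$. By Cauchy--Schwarz and Lemma \ref{lem:Phi},
$$
\Big(\sum_jt_j\Phi(z_j)\Big)^2\ll\frac1{v^2}\sum_{i,j}t_it_j\int_{\BF}K_r(z_i,w)K_r(z_j,w)\,d\nu(w).
$$
The last integral unfolds to $\int_{B(z_j)}K_r(z_i,w)\,d\nu(w)$, which is at most $vK_{2r}(z_i,z_j)$ by the triangle inequality.
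\end{proof}

Now fix $z$ with $\frac{\sqrt3}2\le y\le k^{\frac14}$. Let $\CP$ be the set of odd primes up to $3k^{\frac17}$, so that $k^{\frac17-\epsilon}\ll|\CP|\ll k^{\frac17}$. Our amplifier is
$$
A=\sum_{p\in\CP}\left(T(p^2)+T(p^4)\right).
$$
Let $\CM$ be the set of integers $m>1$ that divide $p^2q^2$ for some $p,q\in\CP$, possibly equal. It has $O(k^{\frac27})$ elements, each of size $O(k^{\frac47})$. By \eqref{eq:hecke},
\begin{equation}\label{eq:square}
A^2=2|\CP|\,T(1)+\sum_{m\in\CM}\kappa_mT(m^2),\qquad0\le\kappa_m\le4.
\end{equation}

Lemma \ref{lem:sub} gives $|\CP|\Phi(z)\le2A\Phi(z)$. The right side is a positive combination of values of $\Phi$, so Lemma \ref{lem:overlap} gives
$$
|\CP|^2\Phi(z)^2\ll k\,(A_1A_2K_{2r})(z,z),
$$
where the subscript on $A$ indicates the variable in which it acts. Applying $T(l)$ to $K_{2r}(w,w')$ in the first variable yields
$$
\frac1{2\sqrt l}\,\#\{\gamma\in M(l):\rho(\gamma w,w')\le2r\}.
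$$
This is symmetric in $w$ and $w'$, because $\gamma\mapsto l\gamma^{-1}$ permutes $M(l)$. Hence $A_2K_{2r}=A_1K_{2r}$, and so $A_1A_2K_{2r}=A_1^2K_{2r}$. With
$$
N(m)=\#\{\gamma\in M(m^2):\rho(\gamma z,z)\le2r\},
$$
we conclude from \eqref{eq:square} that
\begin{equation}\label{eq:amplified}
|\CP|^2\Phi(z)^2\ll k\left(|\CP|N(1)+\sum_{m\in\CM}\frac{N(m)}m\right).
\end{equation}
Write $N(m)=N_0(m)+N_\star(m)$, where $N_0(m)$ counts the matrices of trace $\pm2m$.

\begin{lem}\label{lem:count}
For $\frac{\sqrt3}2\le y\le r^{-1}$ and $X\ge1$ we have
$$
\sum_{m\le X}N_\star(m)\ll X^{1+\epsilon}(1+Xr)^2,
$$
and for every $m\ge1$ we have
$$
N_0(m)\ll(1+mr)\bigl(1+mr(y+mr)\bigr).
$$
\end{lem}

\begin{proof}
Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be counted by $N(m)$. Conjugating by $\left(\begin{smallmatrix}y&x\\0&1\end{smallmatrix}\right)$, which sends $i$ to $z$, turns $\gamma$ into
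$$
\begin{pmatrix}a-cx&\bigl(b+(a-d)x-cx^2\bigr)/y\\ cy&d+cx\end{pmatrix}.
$$
The squares of these four entries add up to $2m^2\cosh\rho(\gamma z,z)$. Put
$$
\xi=a-d-2cx,\qquad\eta=\frac{b+(a-d)x-cx^2}y+cy.
$$
Subtracting twice the determinant from the sum of squares gives
\begin{equation}\label{eq:small}
\xi^2+\eta^2=2m^2(\cosh\rho(\gamma z,z)-1)\ll m^2r^2.
\end{equation}
The discriminant of $\gamma$ is
\begin{equation}\label{eq:disc}
\Delta=(a+d)^2-4m^2=(a-d)^2+4bc=\xi^2+\eta^2-(\eta-2cy)^2.
\end{equation}
Since $\Delta\ge-4m^2$, these two relations imply $|\Delta|\ll m^2$ and $|c|y\ll m$. If $\Delta=0$ they imply the stronger bound $|c|y\ll mr$.

Suppose that $m\le X$, and choose $c$, then $a-d$, then $b$. By the bound on $c$ and by \eqref{eq:small}, the number of possible triples $(c,a-d,b)$ is
$$
\ll\left(1+\frac Xy\right)(1+Xr)(1+Xry)\ll X(1+Xr)^2.
$$
Each triple determines $\Delta$. If $\Delta\ne0$, the factorisation $\Delta=(a+d-2m)(a+d+2m)$ leaves $O(X^\epsilon)$ choices for $(a+d,m)$. This proves the first bound.

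If $\Delta=0$ and $m$ is given, then $a+d=\pm2m$. Counting triples in the same way, now with $|c|y\ll mr$, we find
$$
N_0(m)\ll\left(1+\frac{mr}y\right)(1+mr)(1+mry),
$$
which implies the second bound.
\end{proof}

Lemma \ref{lem:count} shows that $N(1)\ll1$. For $m\ll k^{\frac47}$ we have $1+mr\ll k^{\frac1{14}}$ and $r(y+mr)\ll k^{-\frac14}$. The first bound of the lemma, applied on dyadic ranges, therefore gives
$$
\sum_{m\in\CM}\frac{N_\star(m)}m\ll k^{\frac17+\epsilon},
$$
and the second gives
$$
\sum_{m\in\CM}\frac{N_0(m)}m\ll k^{\frac1{14}}\sum_{m\in\CM}\left(\frac1m+k^{-\frac14}\right)\ll k^{\frac1{14}}\left(\log k+k^{\frac27-\frac14}\right)\ll k^{\frac17}.
$$
Inserting these estimates into \eqref{eq:amplified}, we obtain
$$
\Phi(z)^2\ll k^{1+\frac17+\epsilon}\,|\CP|^{-2}\ll k^{\frac67+\epsilon}\qquad\text{for }\tfrac{\sqrt3}2\le y\le k^{\frac14}.
$$
Together with \eqref{eq:high} and Lemma \ref{lem:Phi}, this proves Theorem \ref{thm:main}. \qed

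\begin{thebibliography}{Tem15}

\bibitem[BL03]{BL03}
Jean Bourgain and Elon Lindenstrauss.
Entropy of quantum limits.
{\em Comm. Math. Phys.}, 233:153--171, 2003.

\bibitem[Del74]{Del74}
Pierre Deligne.
La conjecture de Weil. I.
{\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 43:273--307, 1974.

\bibitem[EZ85]{EZ85}
Martin Eichler and Don Zagier.
{\em The theory of Jacobi forms}, volume 55 of {\em Progr. Math.}
Birkh\"auser, Boston, 1985.

\bibitem[HL94]{HL94}
Jeffrey Hoffstein and Paul Lockhart.
Coefficients of Maass forms and the Siegel zero. With an appendix by D.~Goldfeld, J.~Hoffstein and D.~Lieman.
{\em Ann. of Math. (2)}, 140:161--181, 1994.

\bibitem[HT13]{HT13}
Gergely Harcos and Nicolas Templier.
On the sup-norm of Maass cusp forms of large level. III.
{\em Math. Ann.}, 356:209--216, 2013.

\bibitem[IS95]{IS95}
Henryk Iwaniec and Peter Sarnak.
$L^\infty$ norms of eigenfunctions of arithmetic surfaces.
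{\em Ann. of Math. (2)}, 141:301--320, 1995.

\bibitem[Kir14]{Kir14}
Eren Mehmet K{\i}ral.
Bounds on sup-norms of half-integral weight modular forms.
{\em Acta Arith.}, 165:385--399, 2014.

\bibitem[Koh80]{Koh80}
Winfried Kohnen.
Modular forms of half-integral weight on $\Gamma_0(4)$.
{\em Math. Ann.}, 248:249--266, 1980.

\bibitem[KZ81]{KZ81}
Winfried Kohnen and Don Zagier.
Values of $L$-series of modular forms at the center of the critical strip.
{\em Invent. Math.}, 64:175--198, 1981.

\bibitem[PY20]{PY20}
Ian Petrow and Matthew P. Young.
The Weyl bound for Dirichlet $L$-functions of cube-free conductor.
{\em Ann. of Math. (2)}, 192:437--486, 2020. {\tt arXiv:1811.02452}.

\bibitem[PY23]{PY23}
Ian Petrow and Matthew P. Young.
The fourth moment of Dirichlet $L$-functions along a coset and the Weyl bound.
{\em Duke Math. J.}, 172:1879--1960, 2023. {\tt arXiv:1908.10346}.

\bibitem[Ran39]{Ran39}
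R.~A. Rankin.
Contributions to the theory of Ramanujan's function $\tau(n)$ and similar arithmetical functions. I, II.
{\em Proc. Cambridge Philos. Soc.}, 35:351--372, 1939.

\bibitem[RS94]{RS94}
Ze\'ev Rudnick and Peter Sarnak.
The behaviour of eigenstates of arithmetic hyperbolic manifolds.
{\em Comm. Math. Phys.}, 161:195--213, 1994.

\bibitem[Shi73]{Shi73}
Goro Shimura.
On modular forms of half integral weight.
{\em Ann. of Math. (2)}, 97:440--481, 1973.

\bibitem[Ste17]{Ste17}
Raphael S. Steiner.
Supnorm of modular forms of half-integral weight in the weight aspect.
{\em Acta Arith.}, 177:201--218, 2017. {\tt arXiv:1504.08246}.

\bibitem[SV16]{SV16}
Lior Silberman and Akshay Venkatesh.
Entropy bounds and quantum unique ergodicity for Hecke eigenfunctions on division algebras.
2016. {\tt arXiv:1606.02267}.

\bibitem[Tem15]{Tem15}
Nicolas Templier.
Hybrid sup-norm bounds for Hecke--Maass cusp forms.
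{\em J. Eur. Math. Soc.}, 17:2069--2082, 2015.

\bibitem[Xia07]{Xia07}
Honggang Xia.
On $L^\infty$ norms of holomorphic cusp forms.
{\em J. Number Theory}, 124:325--327, 2007.

\bibitem[You17]{You17}
Matthew P. Young.
Weyl-type hybrid subconvexity bounds for twisted $L$-functions and Heegner points on shrinking sets.
{\em J. Eur. Math. Soc.}, 19:1545--1576, 2017. {\tt arXiv:1405.5457}.

\end{thebibliography}
\end{document}
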